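\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\als{\alpha_{\rm s}}
\def\lQ{\Lambda_{\rm QCD}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vv}[1]{{\bf #1}}

\begin{document}

\title{BOUND STATES OF MANY HEAVY QUARKONIA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that, at leading order in weakly coupled potential NRQCD with three colors,
sufficiently many quarkonia bind. This holds for a single quark flavor and for any ratio of the
quark and antiquark masses. Stable fully heavy multiquarks therefore need no mass hierarchy.
\end{abstract}

\section{Introduction}
Effective field theories have made the spectroscopy of the lowest quarkonia a quantitative subject.
States near a threshold are harder, and the review \cite{Vairo} closed by naming their systematic
treatment as the outstanding problem. There is one class of threshold states for which the
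Hamiltonian is known with no non-perturbative input: those in which every constituent is heavy and
weakly coupled. They are described by potential non-relativistic QCD (pNRQCD) \cite{pNRQCD}.
The first question about them is whether they bind.

The published answers depend on the masses. A tetraquark $QQ\bar Q'\bar Q'$ binds if the quarks are much
heavier than the antiquarks \cite{ART}. At leading order, a numerical calculation finds binding
only for a mass ratio below $0.152$ \cite{CLV}. Monte Carlo calculations including higher orders
also find no binding at or near equal masses \cite{AW,AKVW}, and lattice NRQCD finds none for
$bb\bar b\bar b$ \cite{HED}. The broadest study is \cite{AGW}. It shows that the pNRQCD van der Waals
potentials are too weak to bind a product of color singlets, and gives numerical evidence against
equal-mass bound states of four, five and six constituents. The binding mechanisms identified there
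all require a large mass hierarchy, relativistic effects or non-perturbative effects.
In a constituent quark model, closed channels make the $\eta_c\eta_c$ scattering length slightly
negative, but three ground-state quarkonia do not bind \cite{Li}.

Here I show that binding does occur at equal masses, and at leading order, once the number of
constituents is large. Quark exchange between two spin-singlet quarkonia is repulsive at first order,
but for three colors the second-order attraction is larger. A wide cloud of $n$ quarkonia gains
energy from $n(n-1)/2$ pairs and pays kinetic energy only $n$ times.
This last mechanism is known for elementary bosons: it was discussed for meson droplets
in \cite{Nussinov} and proved in \cite{Seiringer}. What has to be supplied for quarkonia is the sign
of the interaction, and a proof that keeps track of color, of the Pauli principle and of the long range
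of the Coulomb force.

The results are stated in Sec.~2. Section~3 treats two quarkonia, Sec.~4 many of them, and Sec.~5 the
other dissociation thresholds. All integrals are done in closed form.

\section{Weakly coupled multiquarks}
We consider the hierarchy $m\gg mv\gg mv^2\gg\lQ$, with velocity $v\sim\als$.
There is one flavor of spin-$1/2$ quarks, of mass $M$, and one flavor of antiquarks, of mass $m$.
For $M=m$ they may be the same flavor. At leading order the pNRQCD Hamiltonian is
\be
H=\sum_i\frac{\vv p_i^2}{2m_i}+\als\sum_{i<j}\frac{T_i^aT_j^a}{r_{ij}} ,
\label{H}
\ee
where $T^a_i$ are the SU(3) generators of constituent $i$. It acts on states antisymmetric in the
quarks and in the antiquarks. We choose units in which $4\als/3=1$.

Let $E_n$ be the bottom of the spectrum of $H$ on color singlets of $n$ quarks and $n$ antiquarks.
The meson ground state has energy $E_1=-Mm/[2(M+m)]$. Call a state \emph{stable} if, with the center of
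mass removed, it is an eigenstate of $H$ strictly below all its dissociation thresholds.
The following two statements hold.

\medskip\noindent
{\bf (A)} \emph{For every value of $M/m$, one has $E_n<nE_1$ for all sufficiently large $n$.
Moreover $\limsup_{n\to\infty}E_n/n<E_1$.}

\medskip\noindent
{\bf (B)} \emph{For $1/3\le M/m\le3$, and in particular for a single flavor, $H$ has a stable
color-singlet state with at least four constituents.}

\medskip
Until Sec.~4.3 we take $M=m=1$. The meson then has energy $E_1=-1/4$ and wave function
$\phi(r)=e^{-r/2}/\sqrt{8\pi}$.

\section{Two quarkonia}

\subsection{Quark exchange}
Label the quarks $1,2$ and the antiquarks $3,4$, and put $\vv r_{ij}=\vv r_i-\vv r_j$,
\[
\vv x=\vv r_{13},\qquad \vv y=\vv r_{24},\qquad
\vv w=\tfrac12(\vv r_{12}+\vv r_{34}),\qquad \vv t=\tfrac12(\vv r_{12}-\vv r_{34})=\tfrac12(\vv x-\vv y).
\]
The vector $\vv w$ joins the centers of the pairs $(13)$ and $(24)$, and $\vv t$ joins those of
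$(14)$ and $(23)$. Integrals and scalar products $(\cdot,\cdot)$ use the measure $d^3x\,d^3y\,d^3w$.
It is invariant under the exchange $S$ of $\vv r_3$ and $\vv r_4$, which interchanges $\vv w$ and $\vv t$.
Define
\[
U_A=\frac1{r_{13}}+\frac1{r_{24}},\qquad U_B=\frac1{r_{14}}+\frac1{r_{23}},\qquad
U_C=\frac1{r_{12}}+\frac1{r_{34}},
\]
\[
\phi_A=\phi(r_{13})\phi(r_{24}),\qquad \phi_B=S\phi_A,\qquad
L=\vv p_x^2+\vv p_y^2+\tfrac12\vv p_w^2+\tfrac12 .
\]
Let $|A\rangle$ be the color state in which $(13)$ and $(24)$ are singlets, and $|B\rangle$ the one in
which $(14)$ and $(23)$ are. Then $\langle B|A\rangle=1/3$. By the Fierz identity, the potential $V$
in (\ref{H}) acts as (see also \cite{CLV})
\[
V|A\rangle=-U_A|A\rangle+\tfrac38(U_C-U_B)\left(|B\rangle-\tfrac13|A\rangle\right).
\]
In the center-of-mass frame it follows that
\be
\langle A|H-2E_1|A\rangle=D_A,\qquad \langle B|H-2E_1|A\rangle=\tfrac13X,
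\label{color}
\ee
with
\[
D_A=L-U_A,\qquad D_B=SD_AS=L-U_B,\qquad X=L-U_A-U_B+U_C .
\]
We have $D_A\ge0$, $D_A\phi_A=0$ and $SXS=X$. We write
\[
\sigma=X\phi_A=(U_C-U_B)\phi_A,\qquad X_0=(\phi_B,\sigma).
\]

Let $\varsigma$ be the spin state in which $(13)$ and $(24)$ are singlets. The exchange of spins 3 and 4
has expectation value $1/2$ in it. Its even and odd parts under this exchange therefore have
$\|\varsigma_+\|^2=3/4$ and $\|\varsigma_-\|^2=1/4$.
For a real, smooth function $g$ of compact support, consider the zero-energy trial function
\be
F=\Big[\phi_A\,\varsigma+\kappa\,(Sg)\,(\varsigma_+-\sqrt3\,\varsigma_-)\Big]|A\rangle,
\qquad \kappa=\frac{3+\sqrt3}{18}.
\label{F}
\ee
Its energy after antisymmetrization is ${\cal E}=\langle(1-P_{34})F|H-2E_1|F\rangle$, where $P_{34}$
exchanges the positions, spins and colors of the antiquarks. By (\ref{color}),
\begin{align*}
{\cal E}={}&\tfrac34\Big\{\kappa^2(g,D_Bg)-\tfrac13\big(\phi_B+\kappa g,\;X(\phi_A+\kappa Sg)\big)\Big\}\\
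&+\tfrac14\Big\{3\kappa^2(g,D_Bg)+\tfrac13\big(\phi_B-\sqrt3\kappa g,\;X(\phi_A-\sqrt3\kappa Sg)\big)\Big\}.
\end{align*}
The factor $\sqrt3$ in (\ref{F}) makes the difficult term $(g,XSg)$ cancel between the two spin channels.
What remains is exact:
\be
{\cal E}=-\frac{X_0}{6}-\frac{2+\sqrt3}{36}\,G[g],\qquad G[g]=2(\sigma,g)-(g,D_Bg).
\label{E}
\ee
We will find $X_0=-52\pi/3$, so the first term is repulsive. The total is negative if
$G[g]>104\pi/(2+\sqrt3)=27.86\ldots\pi$. The rest of this section constructs a $g$ with $G[g]>29.2\,\pi$.

\subsection{Exchange integrals}
We need the distribution of $\vv t$ under the two positive weights $\phi_A\phi_BU_B$ and $\phi_A\phi_BU_C$.
Both $e^{-r/2}$ and $1/r$ are superpositions of Gaussians $e^{-\gamma r^2}$ with positive coefficients.
Under a product of such Gaussians, $\vv t$ is a centered isotropic Gaussian variable.
Hence, for $J=B,C$,
\be
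\int\phi_A\phi_B\,U_J\,e^{i\vv k\cdot\vv t}=I_J\,\big\langle e^{-\theta k^2}\big\rangle_J ,
\label{mix}
\ee
where $I_J>0$ and $\langle\cdot\rangle_J$ is an average over a probability distribution on $\theta\ge0$.
Expanding in $k$ gives $\langle t^2\rangle_J=6\langle\theta\rangle_J$ and
$\langle t^4\rangle_J=60\langle\theta^2\rangle_J$.

For $J=B$ the four factors form a closed ring. In momentum space, (\ref{mix}) is the one-loop integral
\[
\frac{2048}{\pi}\int\frac{d^3p}{(1+p^2)^3\,\big[(1+p^2+k^2)^2-4(\vv p\cdot\vv k)^2\big]^2}.
\]
At $k=0$ it gives $I_B=84\pi$. Put $\nu=1/(1+p^2)$ and $\bar\nu=1-\nu$.
The angular average of the integrand is $\nu^7$ times
\[
1-k^2\nu\big(4-\tfrac83\bar\nu\big)+k^4\nu^2\big(10-16\bar\nu+\tfrac{48}5\bar\nu^2\big)
-k^6\nu^3\big(20-56\bar\nu+\tfrac{384}5\bar\nu^2-\tfrac{256}7\bar\nu^3\big)+\dots
\]
With the weight $\nu^7d^3p$, the mean of $\nu^i\bar\nu^j$ is $(11/2)_i\,(3/2)_j/(7)_{i+j}$, in terms of
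rising factorials. Therefore
\be
\langle\theta\rangle_B=\frac{11}4,\qquad \langle\theta^2\rangle_B=\frac{4147}{420},\qquad
\langle\theta^3\rangle_B=\frac{4953}{112}.
\label{momB}
\ee

For $J=C$ we may replace $U_C$ by $2/r_{12}$, by symmetry. Fix the quarks and put $s=r_{12}/2$.
The two antiquarks are then independent, each with density $\phi(|\vv r-\vv r_1|)\phi(|\vv r-\vv r_2|)$.
Let $\boldsymbol\rho$ be the position of one of them relative to the midpoint of the quarks, and
$\rho_\parallel$ its component along $\vv r_{12}$. In prolate spheroidal coordinates
$\xi\ge1$, $|\zeta|\le1$, the density is $e^{-s\xi}/8\pi$ and the volume element is
$2\pi s^3(\xi^2-\zeta^2)d\xi\,d\zeta$. Also $\rho^2=s^2(\xi^2+\zeta^2-1)$ and $\rho_\parallel=s\xi\zeta$.
The integrals of $1$, $\rho^2$, $\rho_\parallel^2$ and $\rho^4$ against the density are $e^{-s}$ times
\begin{align*}
N_0&=1+s+\tfrac13s^2,\\
N_2&=12+12s+5s^2+s^3+\tfrac1{15}s^4,\\
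N_\parallel&=4+4s+\tfrac95s^2+\tfrac7{15}s^3+\tfrac1{15}s^4,\\
N_4&=360+360s+160s^2+40s^3+\tfrac{29}5s^4+\tfrac7{15}s^5+\tfrac1{35}s^6 ,
\end{align*}
respectively. Put $N_\perp=(N_2-N_\parallel)/2$ and $[f]=\int_0^\infty ds\,s\,e^{-2s}f(s)$, so that
$[s^j]=(j+1)!/2^{j+2}$. The values needed are the following, with all decimals exact:
\[
\begin{array}{lll}
[N_0^2]=25/12, & [s^2N_0^2]=10.9375, & [s^4N_0^2]=137.8125,\\[2pt]
{}[N_0N_2]=32.1875, & [s^2N_0N_2]=211.3125, & [s^2N_0N_\parallel]=88.8125,\\[2pt]
{}[N_0N_4]=1111.8125, & [N_2^2]=520.0125, & [N_\parallel^2]=79.0125,\quad [N_\perp^2]=49 .
\end{array}
\]
The first gives $I_C=32\pi[N_0^2]=200\pi/3$. Since
$2\vv t=\vv r_{12}-\boldsymbol\rho_3+\boldsymbol\rho_4$ and odd moments vanish,
\begin{align*}
\langle t^2\rangle_C&=\tfrac{12}{25}\big[s^2N_0^2+\tfrac12N_0N_2\big]=12.975,\\
\langle t^4\rangle_C&=\tfrac{12}{25}\big[s^4N_0^2+s^2N_0(N_2+2N_\parallel)
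+\tfrac18(N_0N_4+N_2^2)+\tfrac14(N_\parallel^2+2N_\perp^2)\big]=371.991 .
\end{align*}
Thus, exactly,
\be
\langle\theta\rangle_C=2.1625,\qquad \langle\theta^2\rangle_C=6.19985 .
\label{momC}
\ee
We also obtain $X_0=I_C-I_B=-52\pi/3$. Its size is $26\pi/3$ times $|E_1|$ times the cube of the Bohr
radius, which is the exchange constant familiar from the theory of excitons \cite{KK}.

These moments bound the averages of $\omega(\theta)=(7+\theta)^{-1/2}$.
Since $\omega''''>0$, the function lies above its cubic Taylor polynomial at $\theta=2$.
By (\ref{momB}), the first three moments of $\theta-2$ are $3/4$, $1207/420$ and $5589/560$. So
\[
\langle\omega\rangle_B\ge\frac13\left(1-\frac1{18}\cdot\frac34+\frac1{216}\cdot\frac{1207}{420}
-\frac5{11664}\cdot\frac{5589}{560}\right)>0.32245 .
\]
Since $\omega'''<0$, on $\theta\ge0$ the function lies below the quadratic that meets it at $0$ and is
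tangent to it at $\theta_*=\langle\theta^2\rangle_C/\langle\theta\rangle_C=2.86698\ldots$
The average of a quadratic depends only on the moments (\ref{momC}). We may compute it in the
distribution with weight $f=\langle\theta\rangle_C/\theta_*=0.75427\ldots$ at $\theta_*$ and $1-f$ at $0$,
which has the same moments:
\[
\langle\omega\rangle_C\le(1-f)\,\omega(0)+f\,\omega(\theta_*)<0.33301 .
\]
Combining the two bounds,
\be
\Lambda\equiv\frac{I_B\langle\omega\rangle_B-I_C\langle\omega\rangle_C}{I_B-I_C}
=\frac{63\langle\omega\rangle_B-50\langle\omega\rangle_C}{13}>0.2818 .
\label{Lam}
\ee

\subsection{Second-order attraction}
We take $g=g_1+g_2$. The first part describes two rearranged ground-state mesons and the second
describes the polarization of the original ones. Completing a square gives
$(g_2,U_Bg_2)-2(D_Bg_1,g_2)\ge-(D_Bg_1,U_B^{-1}D_Bg_1)$. With $D_B=L-U_B$ this separates the two parts:
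\be
G[g]\ge G_1+G_2,
\label{split}
\ee
\[
G_1=2(\sigma,g_1)-(g_1,D_Bg_1)-(D_Bg_1,U_B^{-1}D_Bg_1),\qquad G_2=2(\sigma,g_2)-(g_2,Lg_2).
\]

Choose $g_1=c\,\phi_B\,\chi(t)$, with $c$ a constant and $\chi(t)={\rm erf}(t/\sqrt{28})/t$.
The Fourier transform of $\chi$ is $4\pi e^{-7k^2}/k^2$. Equation (\ref{mix}) then gives
$(\sigma,g_1)=cX_0\Lambda/\sqrt\pi$. Next, $D_Bg_1=-\frac12c\,\phi_B\nabla^2\chi$.
In the state $\phi_B$ the distances $r_{14}$ and $r_{23}$ are independent with density $r^2e^{-r}/2$, so
the mean of $U_B^{-1}=r_{14}r_{23}/(r_{14}+r_{23})$ is $9/7$. The remaining integrals are Gaussian:
\[
(g_1,D_Bg_1)=c^2\sqrt{\frac{2\pi}7},\qquad
(D_Bg_1,U_B^{-1}D_Bg_1)=\frac9{392}\,c^2\sqrt{\frac{2\pi}7}.
\]
Maximizing over $c$ and using (\ref{Lam}),
\be
G_1=\frac{2704\,\pi}{9}\cdot\frac{392}{401}\sqrt{\frac7{2\pi}}\;\Lambda^2>24.6\,\pi .
\label{G1}
\ee

For $g_2$ we Fourier transform in $\vv w$. The transform of $\sigma$ is
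\[
\sigma_{\vv q}(\vv x,\vv y)=\frac{16\pi}{q^2}\,f_{\vv q}(\vv x)f_{\vv q}(\vv y),\qquad
f_{\vv q}(\vv x)=\sin(\vv q\cdot\vv x/2)\,\phi(x).
\]
Put $z=1+q^2$. In the state $\phi$, the means of $\cos\vv q\cdot\vv x$ and of
$x^{-1}\cos\vv q\cdot\vv x$ are $1/z^2$ and $1/(2z)$. Using $-\nabla^2\phi=(1/x-1/4)\phi$, we find
\[
\|f_{\vv q}\|^2=\frac{1-z^{-2}}2,\qquad
\|\nabla f_{\vv q}\|^2=\frac{1-z^{-1}}4-\frac{1-z^{-2}}8+\frac{q^2(1+z^{-2})}8=\frac z4\,\|f_{\vv q}\|^2 .
\]
The mean of $L$ in $\sigma_{\vv q}$ is therefore $z/4+z/4+q^2/2+1/2=z$.
Choose $g_2$ to have transform $\sigma_{\vv q}/z$. Then $(g_2,Lg_2)=(\sigma,g_2)$, and
\be
G_2=\int\frac{d^3q}{(2\pi)^3}\frac{\|\sigma_{\vv q}\|^2}{z}
=32\int_0^\infty dq\,q^2\left(\frac1{z^3}+\frac2{z^4}+\frac1{z^5}\right)=\frac{37\pi}8 .
\label{G2}
\ee
The same integral without the factor $1/z$ shows that $\sigma$ is square integrable.

Equations (\ref{split})--(\ref{G2}) give $G[g]>29.2\,\pi$. It remains to make $g$ smooth and of
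compact support. Cutting off $\chi$ smoothly at a large radius changes $G$ arbitrarily little,
because the part removed tends to zero in the norm $\|\nabla\chi\|$ and the weights in (\ref{mix})
decay exponentially. The resulting $g$ lies in the Sobolev space $H^1$, on which $G$ is continuous.
So the strict inequality holds for a smooth real $g$ of compact support, which we fix from now on.
Like $g_1$ and $g_2$, it can be taken invariant under the simultaneous exchange
$1\leftrightarrow2$, $3\leftrightarrow4$. By (\ref{E}),
\be
{\cal E}<\frac{26\pi}9-\frac{2+\sqrt3}{36}\times29.2\,\pi<-0.13\,\pi .
\label{neg}
\ee

If no tetraquark is bound, ${\cal E}/2\pi$ is the usual variational upper bound on the scattering length
of two spin-singlet quarkonia. The scattering length is then negative, that is, attractive.
We will use only (\ref{neg}) and make no assumption about tetraquarks.

\section{Many quarkonia}

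\subsection{The trial state}
We spread $n$ mesons over a region of size $\ell=n/\lambda$, with $\lambda$ fixed and $n\to\infty$.
Pair the $i$-th quark with the $i$-th antiquark and give both the label $i$.
Let $u$ be a real smooth function of compact support with $\int u^2=1$. The one-meson state is
\[
\varphi(i)=\ell^{-3/2}\,u(\vv R_i/\ell)\,\phi(x_i)\times(\hbox{color and spin singlet}),
\]
where $\vv R_i$ and $\vv x_i$ are the center and the relative coordinate of the pair.
Its energy is $E_1+\epsilon$, with $\epsilon=\|\nabla u\|^2/(4\ell^2)$.
The correlation of two mesons is taken from (\ref{F}):
\[
h(i,j)=\ell^{-3}\,u(\vv R_{ij}/\ell)^2\,\kappa\,(Sg)\,(\varsigma_+-\sqrt3\,\varsigma_-)\,|A\rangle ,
\]
where $\vv R_{ij}$ is the center of the four constituents. Note that $h(i,j)=h(j,i)$. Define
\[
\Phi=\prod_i\varphi(i)+\sum_{i<j}h(i,j)\prod_{k\ne i,j}\varphi(k),\qquad
\Psi=\sum_\tau{\rm sgn}(\tau)\,P_\tau\Phi ,
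\]
where $P_\tau$ permutes the antiquarks. The state $\Psi$ is a color singlet and is antisymmetric in
the antiquarks. It is also antisymmetric in the quarks, because $\Phi$ is symmetric in the labels. We have
\be
\Delta\equiv\frac1{n!}\langle\Psi|H-nE_1|\Psi\rangle
=\sum_\tau{\rm sgn}(\tau)\,\langle P_\tau\Phi|H-nE_1|\Phi\rangle .
\label{Delta}
\ee
If $\Delta<0$, then $\Psi\neq0$ and $E_n<nE_1$.

\subsection{Cluster expansion}
Expand both factors $\Phi$ in (\ref{Delta}). A term is specified by $\tau$ and by the pair, if any,
that carries $h$ in the bra and in the ket. Join two labels if they are in the same cycle of $\tau$ or
in the same factor $h$. This divides the labels into connected \emph{clusters}.
A cluster is understood to include its permutation, with its sign, and its factors $h$.

The bra and the ket are products over clusters, and each factor is a color singlet.
A single generator $T_i^a$ has no matrix element between singlets.
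Hence the Coulomb interaction between different clusters vanishes exactly, and the term equals
\be
\sum_C W_C\prod_{C'\ne C}O_{C'} .
\label{fact}
\ee
Here $O_C$ is the overlap of the bra and the ket on $C$. For a cluster of $k$ labels, $W_C$ is the
matrix element of its own Hamiltonian minus $kE_1$. A single label has $O_C=1$ and $W_C=\epsilon$.

For $k\ge2$ and $\ell\ge1$ there is a constant $c_0$, depending only on $u$ and $g$, such that
\be
|O_C|+|W_C|\le c_0^{\,k}\,\ell^{-3(k-1)} .
\label{tree}
\ee
To see this, write the kinetic energy with one gradient on the bra and one on the ket.
The function $\varphi$ and its gradient are bounded by a constant times $\ell^{-3/2}e^{-x/2}$.
The function $h$ and its gradient are bounded by a constant times $\ell^{-3}$ times a factor $e^{-r/2}$
for each of the six distances among its constituents.
The prefactors give $\ell^{-3k}$. The exponentials form a connected graph on the $2k$ constituents;
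keep only a spanning tree of it. The overall translation contributes $O(\ell^3)$, by the support of $u$.
Each of the $2k-1$ edges of the tree contributes a constant.
If a factor $1/r_{ij}$ is present, integrate first over an edge on the path from $i$ to $j$, and use
$\sup_{\vv a}\int d^3r\,e^{-r/2}/|\vv r-\vv a|<\infty$.
The Hamiltonian has $O(k^2)$ terms, each with a bounded color matrix. This proves (\ref{tree}).

On $k$ given labels there are at most $k!\,k^4\le k!\,16^k$ clusters.
The sum of $|O_C|+|W_C|$ over all clusters of size $k$ among the $n$ labels is thus at most
$\ell^3(16c_0\lambda/\ell^2)^k$. Let $\Omega$ be the total over $k\ge2$.
Then $\Omega=O(\ell^{-1})$, and the sizes $k\ge3$ contribute $O(\ell^{-3})$ to it.

We now sum (\ref{fact}) over all terms. The term with only single labels gives $n\epsilon=O(\ell^{-1})$.
All other contributions proportional to $\epsilon$ are bounded by $n\epsilon(e^\Omega-1)$.
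The remaining contributions with two or more clusters of size $k\ge2$ are bounded by $\Omega(e^\Omega-1)$.
Both bounds are $O(\ell^{-2})$. What is left is the sum of $W_C$ over single clusters with $k\ge2$. So
\be
\Delta=n\epsilon+\binom n2W_2+O(\ell^{-2}),
\label{sum}
\ee
where $W_2$ is the sum over the clusters on two given labels,
\[
W_2=\big\langle(1-P_{34})(\varphi\varphi+h)\big|H-2E_1\big|\varphi\varphi+h\big\rangle-2\epsilon .
\]

The subtraction removes the direct term $\langle\varphi\varphi|H-2E_1|\varphi\varphi\rangle=2\epsilon$.
Every other term contains $h$ or the product $\phi_A\phi_B$. It is therefore dominated by a fixed
integrable function of the relative coordinates. Rescale the center of mass by $\ell$.
As $\ell\to\infty$, the arguments of the four factors $u$ coincide, and each derivative of one of
them costs a factor $1/\ell$. By dominated convergence, $\ell^3W_2\to{\cal E}\int u^4$.
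With $n=\lambda\ell$, Eq.~(\ref{sum}) becomes
\[
\Delta=\frac\lambda\ell\left(\frac14\|\nabla u\|^2+\frac\lambda2\,{\cal E}\int u^4+o(1)\right).
\]
By (\ref{neg}), we can fix $\lambda$ so that the sum of the first two terms is negative.
Then $E_n<nE_1$ for all large $n$.

Placing two singlets far apart shows that $E_{n+n'}\le E_n+E_{n'}$. Fix $n_0$ with $E_{n_0}<n_0E_1$,
and divide $n$ pairs into groups of $n_0$ and fewer than $n_0$ single mesons. This gives
$\limsup E_n/n\le E_{n_0}/n_0<E_1$, and proves (A) for equal masses.

\subsection{Unequal masses}
Here we use the standard observation that breaking charge conjugation lowers the energy; see for
instance \cite{ARV}. Let $2/m_0=1/M+1/m$. The Hamiltonian $H_0$ with all masses equal to $m_0$ has the
same $E_1$ as $H$, and
\[
H=H_0+\frac14\left(\frac1M-\frac1m\right)\Big(\sum_{\rm quarks}\vv p_i^2-\sum_{\rm antiquarks}\vv p_i^2\Big).
\]
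Charge conjugation leaves $H_0$ invariant and reverses the last term. That term therefore has a
non-positive expectation value either in $\Psi$, rescaled to mass $m_0$, or in its conjugate.
This completes the proof of (A).

\section{Stable states}
Statement (A) compares $E_n$ with one threshold only. To obtain (B) we must also consider
dissociation into baryons and into colored fragments.

Let $e(p,q,R)$ be the bottom of the spectrum for $p$ quarks and $q$ antiquarks in the color
representation $R$, with the center of mass removed. We use the Hunziker--van Winter--Zhislin theorem
in its form with symmetries \cite{RS}. It states that the essential spectrum begins at the smallest of
the thresholds
\[
e(p',q',R')+e(p-p',q-q',R''),\qquad R\subset R'\otimes R'',
\]
taken over divisions into two non-empty parts. Its proof by a partition of unity in position space
applies unchanged to (\ref{H}), because the partition commutes with the color matrices.
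Hence $e(p,q,R)$ is either the energy of a stable state or equal to one of these thresholds.
Iterating, we can write
\be
E_n=\sum_\alpha e_\alpha ,
\label{frag}
\ee
where each fragment $\alpha$ is a stable state or a single constituent. The product of their color
representations $R_\alpha$ contains a singlet.

Every fragment in (\ref{frag}) must itself be a singlet. Suppose otherwise, and couple the $R_\alpha$
to a singlet. In that state, with $T_\alpha^a$ the total color of fragment $\alpha$,
\[
\sum_{\alpha<\beta}\langle T_\alpha^aT_\beta^a\rangle=-\frac12\sum_\alpha\langle T_\alpha^aT_\alpha^a\rangle<0 ,
\]
so some pair of fragments attracts. Place these two at a distance $d$, and keep all other distances
between fragments at least $d^2$. Give each center of mass a wave packet supported within radius $d/4$,
and cut off each internal wave function smoothly at radius $d^{3/4}$.
For large $d$ the fragments do not overlap, so antisymmetrizing between them does not change the energy.
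The localization costs $O(d^{-3/2})$. The finite size of the fragments and the distant pairs
contribute $O(d^{-5/4})$. The attractive pair lowers the energy by at least a positive constant
times $1/d$. For large $d$ this singlet state lies below $E_n$, which is impossible.

The only singlets with fewer than four constituents are the meson, the baryon and the antibaryon.
For the baryon we use the Hall--Post bound \cite{HP}. Each pair of quarks has potential $-1/(2r_{ij})$.
With $\vv p_{ij}=(\vv p_i-\vv p_j)/2$, the Hamiltonian in the rest frame is
\[
\sum_{i<j}\left(\frac{2\vv p_{ij}^2}{3M}-\frac1{2r_{ij}}\right)\ge-\frac{9M}{32}.
\]
A baryon and an antibaryon together thus have energy at least $-9(M+m)/32$.
This is at least $3E_1$ when $3(M+m)^2\le16Mm$, that is, when $1/3\le M/m\le3$.

Suppose that, in this range, all fragments in (\ref{frag}) had fewer than four constituents.
Baryons and antibaryons would come in equal numbers, and we would have $E_n\ge nE_1$.
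For large $n$ this contradicts (A). So one fragment is a stable color singlet with at least four
constituents, which proves (B).

\section{Conclusions}
The leading-order pNRQCD Hamiltonian has a stable multiquark state made of a single heavy flavor.
Neither a mass hierarchy nor spin-dependent forces, light quarks or confinement are needed.
This is compatible with the negative results of \cite{CLV,AW,AKVW,AGW}.
Those searches involve at most six constituents. The theorem of \cite{AGW} concerns the van der Waals
potential in a product of singlets, whereas the attraction found here comes from transitions between
different ways of pairing quarks and antiquarks.

The proof does not give the number of constituents of the lightest such state, its quantum numbers or
its binding energy. Statements (A) and (B) are exact for the Hamiltonian (\ref{H}).
Their extension to QCD rests on the usual power counting. At a fixed number of constituents the gap is of
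order $m\als^2$, and the corrections are suppressed by powers of $\als$ or of $\lQ/m\als^2$.
For a single flavor the state would then decay by annihilation, as quarkonium does.
For two different flavors its lowest spin component would decay only weakly.

No claim is made for the physical charm and bottom masses, where the corrections may exceed the margin
in (\ref{neg}). Indeed, a lattice calculation finds a repulsive $\eta_c\eta_c$ interaction \cite{Meng}.
The present result suggests that this interaction changes sign as the quark mass grows, which the same
lattice methods could test.

\end{document}
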